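\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\AS}{\mathcal{AS}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Na}{\mathcal{N}}
\newcommand{\Sch}{\mathbf{Sch}(\R)}
\newcommand{\inv}{^{-1}}
\newcommand{\w}{\widetilde}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{Supp}

\title[Weight filtration for arc-symmetric sets]{The weight filtration for arc-symmetric sets: classical homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
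We realize the weight complex of McCrory and Parusi\'nski for classical $\Z_2$ homology by an explicit filtration on families of compact semialgebraic chains. This extends the weight complex to all arc-symmetric sets, locally compact or not, and makes it functorial on the chain level for all continuous maps with arc-symmetric graph, proper or not. Classes of weight at most $-q$ are represented by families with $q$ parameters. Both the class of maps and the number of parameters are optimal.
\end{abstract}

\maketitle

McCrory and Parusi\'nski \cite[Theorem 7.1]{MP2} attach to a real algebraic variety $X$ a filtered complex $\W C_*(X)$, the \emph{weight complex}, whose homology is the classical homology of $X$ with $\Z_2$ coefficients. It is assembled from compactifications and hyperresolutions. It is therefore determined only up to filtered quasi-isomorphism, and it is functorial for morphisms of schemes. Here we construct it without choices. Our chains are semialgebraic families of compact chains of $X$ parametrized by an open cube $(0,1)^N$, and the weight of a family is the Nash constructible weight of its total space.

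The result is a functor to filtered complexes, defined on all arc-symmetric sets and all continuous maps with arc-symmetric graph, which restricts to $\W C_*$ on schemes (Theorem \ref{main}). Its spectral sequence is finite dimensional, and it takes generalized blowups and open covers to short exact sequences. The step $\W_{-q}$ is already computed by families with $q$ parameters, and this describes the weight filtration by cycles. For example, if $X$ is smooth, a class lies in $\W_{-k-r}H_k(X)$ if and only if it is the generic fiber of a cycle in $X\times(0,1)^r$ that is arc-symmetric and proper over $(0,1)^r$ (Corollary \ref{cycles}). We also show that fewer than $q$ parameters do not suffice, that no functorial filtration of ordinary compact chains gives the weight complex, and that a semialgebraic map which universally preserves weights has arc-symmetric graph.

The weight filtration of a real variety goes back to Totaro \cite{totaro} and to the extension criterion of Guill\'en and Navarro Aznar \cite{GNA}. The work closest to ours is \cite{MP1}. There, following Pennaneac'h, the weight complex for \emph{Borel--Moore} homology is realized by the Nash constructible filtration, for locally compact arc-symmetric sets and proper maps. We rely on the results of that paper. Limoges and Priziac \cite{LP} treat the dual theory and its products, and Ruimy \cite{ruimy} derives the filtrations of \cite{MP1,MP2} from Voevodsky's motives. For varieties that are compact or smooth, invariance of the filtration of classical homology under arc-symmetric homeomorphisms can be read off from the Borel--Moore theory \cite[Theorem 2.4, Proposition 7.4]{MP2}. This argument does not reach noncompact singular varieties or nonproper maps.

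Two ideas are borrowed from the theory of motives. Cycles that are proper over a parameter space are the basis of Suslin homology; see \cite{FV}. The hypersurfaces $sy=t(1-t)$, which drive our inductions, are of Danielewski type, and Asok, Doran and Fasel \cite{ADF} and Asok, Dubouloz and {\O}stv{\ae}r \cite{ADO} use such hypersurfaces as smooth models of suspensions.

Section \ref{families} defines the family complex, and section \ref{exact} establishes its exact sequences. In section \ref{suspension} we trade a parameter for a suspension, and so determine how many parameters a smooth variety requires. In section \ref{comparison} we let the parameters tend to zero and recover the corner complex of \cite{MP2}. The main theorem is proved in section \ref{extension}, and its optimality in section \ref{optimal}. The appendix constructs a Nash deformation that is used to pass from varieties to arbitrary arc-symmetric sets.

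Real algebraic varieties are affine in the sense of \cite{BCR}, and all coefficients are in $\Z_2$. We write $C_*(X)$ and $H_*(X)$ for semialgebraic chains and homology with compact supports. A \emph{filtered quasi-isomorphism} is a filtered chain map that is a quasi-isomorphism on every step of the filtration. As in \cite{MP2}, $\mathcal C$ is the category of bounded complexes with bounded increasing filtration, $Ho\,\mathcal C$ is its localization, and $\Sch$ is the category of reduced separated schemes of finite type over $\R$. Divisors with normal crossings have smooth components.

\section{Families of semialgebraic chains}\label{families}

We first recall the Nash constructible filtration, in a form suited to maps that are not proper. Then we define the family complex and prove that it is a homotopy invariant functor.

\subsection{The Nash constructible filtration}
Every semialgebraic set is regarded as a subset of a product $\proj$ of real projective spaces. A semialgebraic set $X\subset\proj$ is \emph{arc-symmetric}, or an $\AS$ set, if every analytic arc $\gamma:(-1,1)\to\proj$ with $\gamma(u)\in X$ for $u<0$ has $\gamma(u)\in X$ for small $u>0$ \cite{kurdyka,parusinski}. The $\AS$ sets are stable under Boolean operations and products, and they include algebraic sets and compact Nash manifolds. They are stable under inverse images and injective images by maps with $\AS$ graph. An $\AS$ subset of a connected compact Nash manifold is nowhere dense or has nowhere dense complement.

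We call a map of semialgebraic sets \emph{admissible} if it is the restriction of a map, not necessarily continuous, with $\AS$ graph. Regular maps and Nash maps of compact Nash manifolds are admissible. So are compositions of admissible maps, and maps that are admissible on each piece of a finite $\AS$ partition. An \emph{$\AS$ map} is a continuous map of $\AS$ sets with $\AS$ graph. An \emph{admissible homotopy} is a continuous admissible map $X\times[0,1]\to Y$.

A \emph{Nash constructible function} on $\proj$ is an integer combination of functions $y\mapsto\chi(f\inv(y)\cap Z')$, where $f:Z\to\proj$ is regular and $Z'$ is a connected component of the compact variety $Z$ \cite{MP0}. These functions form a ring, and they are stable under pullback and pushforward by regular maps of compact varieties. For $d\geq0$, say that $A\subset\proj$ has \emph{degree} at most $d$ if
$$
A=\{x\ |\ \varphi(x)\notin2^{d+1}\Z\}
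$$
for some Nash constructible $\varphi:\proj\to2^d\Z$. Only the empty set has negative degree. The sets of degree at most $0$ are the $\AS$ sets, and their characteristic functions are Nash constructible \cite{parusinski}.

\begin{lem}\label{degree}
Let $A$ and $B$ have degrees at most $d$ and $e$.
\begin{enumerate}
\item $A\cap B$ and $A\times B$ have degree at most $d+e$.
\item If $f$ has $\AS$ graph, then $f\inv A$ and $f_!A=\{y\ |\ \chi_c(A\cap f\inv(y))\text{ is odd}\}$ have degree at most $d$.
\item If $g$ is a real-valued function with $\AS$ graph, then $\{g>0\}$ has degree at most $1$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), multiply the defining functions. For (2), pull back to the product, multiply by the characteristic function of the graph, and push forward to the other factor. For (3), push forward the characteristic function of the $\AS$ set $\{(x,y)\ |\ y^2=g(x)\neq0\}$.
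\end{proof}

Let $S$ be a locally compact semialgebraic set. A chain $c=[A]\in C^{BM}_k(S)$ is a semialgebraic set $A\subset S$ of dimension at most $k$, taken modulo sets of smaller dimension. Addition is symmetric difference, and $\supp c$ is the smallest closed representative \cite[Appendix]{MP1}. The formula $f_*[A]=[f_!A]$ is functorial for all semialgebraic maps. We have $\partial f_*c=f_*\partial c$ when $f$ is continuous and proper on $\supp c$. The \emph{Nash constructible filtration} is
$$
\Na_{-q}C^{BM}_k(S)=\{[A]\ |\ A\text{ has degree at most }k-q\},\qquad q\geq0 .
$$
It vanishes for $k<q$. This is the definition of \cite[\S3]{MP1}, since an exceptional set of smaller dimension can be removed together with its Zariski closure. We use three results of that paper.
\begin{enumerate}
\item[(N1)] $\Na_{-q}C^{BM}_*$ is a subcomplex, and $\Na_0C^{BM}_*=C^{BM}_*$.
\item[(N2)] If $M$ is a compact smooth variety, then $H_k(\Na_{-q}C_*(M))\to H_k(M)$ is an isomorphism for $k\geq q$.
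\item[(N3)] Let $c$ be a $k$-chain of a compact variety $Z$ of dimension $k\geq q$. Let $p$ be a resolution of $Z$ such that $\partial(p\inv c)$ is supported on a divisor with normal crossings, where $p\inv c$ is the strict transform. Then $c\in\Na_{-q}$ if and only if $\partial(p\inv c)\in\Na_{-q}$.
\end{enumerate}
Property (N3) defines the geometric filtration \cite[Theorem 2.1]{MP1}, which is identified with $\Na$ in \cite[\S3]{MP1}.

\begin{lem}\label{disjoint}
If $c_1,c_2\in C_k(\proj)$ have disjoint supports and $c_1+c_2\in\Na_{-q}$, then $c_1\in\Na_{-q}$.
\end{lem}

\begin{proof}
This is clear if $k<q$ or $k=0$. Otherwise take $p$ as in (N3) for $c_1+c_2$. The chains $\partial(p\inv c_1)$ and $\partial(p\inv c_2)$ have disjoint supports, and their sum is in $\Na_{-q}$. Now use induction on $k$ and (N3).
\end{proof}

\subsection{The family complex}
Let $I=(0,1)$. This is the set $\{t(1-t)>0\}$, so it has degree at most $1$. For a semialgebraic set $X\subset\proj$ and $N\geq0$ we put
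\begin{equation}\label{defK}
\begin{aligned}
K^N_k(X)&=\{c\in C^{BM}_{k+N}(\proj\times I^N)\ |\ \supp c\subset X\times I^N\},\\
\W_{-q}K^N_k(X)&=K^N_k(X)\cap\Na_{-q}C^{BM}_{k+N}(\proj\times I^N).
\end{aligned}
\end{equation}
The support of $c$ is proper over $I^N$, so the generic fibers $c_t$ are compact $k$-chains of $X$. We have $K^0_*(X)=C_*(X)$ and $\W_0K^N=K^N$, and
\begin{equation}\label{low}
\W_{-q}K^N_k(X)=0\quad\text{if }k<q-N\text{ or }k>\dim X.
\end{equation}
By Lemma \ref{degree} the \emph{stabilization} $c\mapsto c\times I$ is an injective filtered chain map $K^N_*(X)\to K_*^{N+1}(X)$. The \emph{family complex} of $X$ is
$$
K_*(X)=\bigcup_NK^N_*(X),\qquad \W_{-q}K_*(X)=\bigcup_N\W_{-q}K^N_*(X).
$$

\begin{prop}\label{functor}
The filtered complexes $K^N_*(X)$ and $K_*(X)$ are functorial for continuous admissible maps. An admissible homotopy induces filtered chain homotopies that commute with stabilization.
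\end{prop}

\begin{proof}
Put $f_*c=(f\times\id)_*c$. This preserves $\W$ by Lemma \ref{degree}(2). Since $\supp c$ is proper over $I^N$, the map $f\times\id$ is proper on $\supp c$. Hence its image is closed, $f_*c$ satisfies the support condition, and $\partial f_*c=f_*\partial c$. A homotopy $H$ gives the chain homotopy $c\mapsto H_*(c\times[0,1])$, which raises the dimension by one and the degree by at most one.
\end{proof}

The proof only uses the continuity of $f\times\id$ on $\supp c$, and we will apply it in this generality. If the filtration is ignored, admissibility is not needed.

\begin{prop}\label{compact}
If $X$ is compact, stabilization is a filtered quasi-isomorphism. For every semialgebraic set $X$ we have $H_*(K^N_*(X))=H_*(K_*(X))=H_*(X)$.
\end{prop}

\begin{proof}
Let $X$ be compact. Regarding the coordinate of $[0,1]$ as the last parameter, we get a sequence
$$
0\to K^N_*(X\times\{0,1\})\to K^N_*(X\times[0,1])\to K^{N+1}_{*-1}(X)\to0
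$$
that is exact on each $\W_{-q}$. By homotopy invariance, the connecting map identifies $H_k(\W_{-q}K^{N+1}(X))$ with the diagonal of $H_k(\W_{-q}K^N(X))^2$. It sends $c\times I$ to $(c,c)$, which proves the first assertion. The second follows, because every semialgebraic set has a semialgebraic deformation retraction onto a compact subset.
\end{proof}

\section{Acyclic squares and open covers}\label{exact}

In this section we obtain two short exact sequences. The first holds for any number of parameters. The second uses a new parameter to cut a chain in two without changing its weight.

An \emph{acyclic square} of $\AS$ sets consists of a proper $\AS$ map $p:\w X\to X$, a closed $\AS$ subset $Y\subset X$, and $\w Y=p\inv Y$, such that $p:\w X\setminus\w Y\to X\setminus Y$ is bijective.

\begin{prop}\label{acyclic}
For every acyclic square and all $q$ and $N$ the sequence
$$
0\to\W_{-q}K^N_*(\w Y)\to\W_{-q}K^N_*(Y)\oplus\W_{-q}K^N_*(\w X)\to\W_{-q}K^N_*(X)\to0
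$$
is exact. The same holds for $K_*$.
\end{prop}

\begin{proof}
A chain $c\in\W_{-q}K^N_k(X)$ is the sum of its parts over $Y$ and over $X\setminus Y$. Both parts lie in $\W_{-q}K^N_k(X)$ by Lemma \ref{degree}(1). Chains of $\w X$ split in the same way. So it suffices to see that $p_*$ is bijective on the second summands. The inverse is given by the inverse image over $X\setminus Y$. This preserves $\W$ by Lemma \ref{degree}(2), and the lift of $c$ is supported in $(p\times\id)\inv\supp c$, which is proper over $I^N$.
\end{proof}

The following normal form will be used twice. Let $D_1\cup\dots\cup D_r$ be a divisor with normal crossings in a compact smooth variety $M$. Put $D_{r+1}=M$ and $D_{<i}=\bigcup_{j<i}D_j$. We call a subset of $M$ \emph{ordered} if it has the form
\begin{equation}\label{ordered}
\bigcup_{i=1}^{r+1}(A_i\setminus D_{<i}),
\end{equation}
where $A_i$ is a union of connected components of $D_i$.

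\begin{lem}\label{resolution}
Let $X$ be an $\AS$ set of dimension $n$ with Zariski closure $\overline X$, and let $\mathcal Z$ be a finite family of $\AS$ subsets of $X$. There are an algebraic set $Y\subset\overline X$ with $\dim Y<n$ and a resolution $p:M\to\overline X$, an isomorphism over $\overline X\setminus Y$, such that $p\inv Y=D_1\cup\dots\cup D_r$ has normal crossings and $p\inv Z$ is ordered for all $Z\in\mathcal Z$.
\end{lem}

\begin{proof}
Choose algebraic sets $\overline X=Y_n\supset Y_{n-1}\supset\dots\supset Y_{-1}=\emptyset$, with $\dim Y_j\leq j$, such that $Y_n\setminus Y_{n-1}$ is smooth of dimension $n$ and each $Z$ meets each $Y_j\setminus Y_{j-1}$ in an open and closed subset. Put $Y=Y_{n-1}$. By Hironaka's theorem we can choose $p$ so that each $p\inv Y_j$, $j<n$, is a union of components $D_i$. Number the components so that these unions are initial segments. Then $p$ maps $D_i\setminus D_{<i}$ into a single set $Y_j\setminus Y_{j-1}$, so $p\inv Z$ meets $D_i\setminus D_{<i}$ in an open and closed $\AS$ subset. In each connected component of $D_i$ this subset is therefore empty or the whole complement of $D_{<i}$.
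\end{proof}

For $i\leq r$ let $s_i$ be a section of an algebraic line bundle $L_i\subset M\times\R^e$ that vanishes transversely along $D_i$ and nowhere else. Put $h_i=|s_i|^2$ and $h_{r+1}=0$. If $B$ is a union of components of $D_i$, choose a regular function $f$ that is positive on $B$ and negative on $D_i\setminus B$. Then
\begin{equation}\label{sigma}
\sigma_B=\sqrt{h_i+f^2}-f
\end{equation}
is a nonnegative Nash function on $M$ with zero set $B$. Near $B$ it is the product of $h_i$ and a positive function.

\begin{prop}\label{MV}
If the $\AS$ set $X$ is the union of open $\AS$ subsets $X_1$ and $X_2$, then for all $q$ the sequence
$$
0\to\W_{-q}K_*(X_1\cap X_2)\to\W_{-q}K_*(X_1)\oplus\W_{-q}K_*(X_2)\to\W_{-q}K_*(X)\to0
$$
is exact.
\end{prop}

\begin{proof}
Only surjectivity needs proof. First suppose that $X_i=\{g_i\neq0\}$ for $\AS$ maps $g_i:X\to\R$, and put $g=g_1^2/(g_1^2+g_2^2)$. Let $c=[A]\in\W_{-q}K^N_k(X)$, where $A$ has degree at most $d=k+N-q$. With a new parameter $t$, set
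$$
c_2=[(A\times\R)\cap\{t(1-t)>g\}],\qquad c_1=c\times I+c_2 .
$$
The inequality $t(1-t)>g$ already implies $t\in I$. So $c_2$, like $c\times I$, is represented by a set of degree at most $d+1$, and $c_1,c_2\in\W_{-q}K^{N+1}_k(X)$. On $\supp c_2$ we have $g\leq1/4$, and on $\supp c_1$ we have $g\geq t(1-t)>0$. Thus $c_i\in\W_{-q}K_k(X_i)$.

In general apply Lemma \ref{resolution} to the closed sets $Z=X\setminus X_i$. Write $p\inv Z$ in the form \eqref{ordered}. Since $A_j\setminus D_{<j}$ is dense in $A_j$, the set $p\inv Z$ is the zero set of $\prod_j\sigma_{A_j}$ in $p\inv X$. So surjectivity holds for $p\inv X$. It holds for $X\cap Y$ by induction on the dimension, and hence for $X$ by Proposition \ref{acyclic}.
\end{proof}

\section{The suspension of a smooth variety}\label{suspension}

We show that for a smooth variety each new parameter adds exactly one homological degree to $\W_{-q}K^N_*$. The point is that families with $N+1$ parameters on one smooth variety can be replaced by families with $N$ parameters on another. We begin with the case $N=0$.

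\begin{prop}\label{pure}
If $U$ is a smooth variety, then $H_k(\W_{-q}K^0_*(U))\to H_k(U)$ is an isomorphism for $k\geq q$.
\end{prop}

\begin{proof}
Embed $U$ as an algebraic subset of an affine space. For large $\rho$ the variety $P=\{(x,y)\in U\times\R\ |\ |x|^2+y^2=\rho\}$ is compact and smooth. Let $B=\{x\in U\ |\ |x|^2<\rho\}$. The inverse image in $P$ of a chain $c\in\Na_{-q}C_k(B)$ is in $\Na_{-q}$. It is the sum of the two lifts of $c$ to $\{y>0\}$ and $\{y<0\}$, and these have disjoint supports. By Lemma \ref{disjoint} each lift is in $\Na_{-q}$. So the inclusion $C_*(B)\to C_*(U)$ factors through $C_*(P)$ by filtered chain maps. Any compact cycle of $U$, and any compact chain that it bounds, lies in $B$ for large $\rho$. Surjectivity and injectivity therefore follow from (N2).
\end{proof}

Let $M$ be a \emph{good compactification} of $U$; that is, $M$ is compact and smooth and $D=M\setminus U$ is a divisor with normal crossings. Let $s$ be a section of a line bundle $L$ that defines $D$. The \emph{suspension} of $U$ is
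\begin{equation}\label{defsuspension}
\Sigma U=\{(x,y,t)\ |\ x\in M,\ y\in L_x^*,\ t\in\R,\ y(s(x))=t(1-t)\}.
\end{equation}
It is a smooth variety, since the derivative of $t(1-t)$ is nonzero at $t=0,1$. It contains $M\times\{0,1\}$ as the subvariety $y=0$.

\begin{prop}\label{trade}
For all $N$ there are filtered quasi-isomorphisms
$$
K^N_*(\Sigma U)/K^N_*(M\times\{0,1\})\to K^{N+1}_{*-1}(U),
$$
and they commute with stabilization.
\end{prop}

\begin{proof}
Let $Y=(U\times[0,1])\cup(M\times\{0,1\})$. Regard the coordinate of $[0,1]$ as the first parameter. By \eqref{defK} this gives an isomorphism of filtered complexes
$$
K^N_*(Y)/K^N_*(M\times\{0,1\})\cong K^{N+1}_{*-1}(U).
$$
Let $\theta_m(t)=t^{2m}/(t^{2m}+(1-t)^{2m})$. This is a regular map $\R\to[0,1]$ that fixes $0$ and $1$. It suffices to show that
$$
\pi:\Sigma U\to Y,\qquad\pi(x,y,t)=(x,\theta_1(t)),
$$
induces a filtered quasi-isomorphism on $K^N_*$.

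Define an admissible map $\psi_m:Y\to\Sigma U$ by $\psi_m(x,t)=(x,y,\theta_m(t))$, where $y$ is determined by \eqref{defsuspension} if $x\in U$, and $y=0$ if $x\in D$. Let $C$ be the support of a chain of $K^N_*(Y)$. It is locally closed, and on $C$ the function $t(1-t)$ vanishes wherever $s$ does. Since $|y|\leq\text{const}\cdot(t(1-t))^{2m}/|s|$, the {\L}ojasiewicz inequality \cite[Proposition 2.6.4]{BCR} shows that $\psi_m\times\id$ is continuous on $C$ for large $m$.

The map $\pi\psi_m(x,t)=(x,\theta_1\theta_m(t))$ is admissibly homotopic to the identity, linearly in $t$. For the other composition, put $\vartheta=(1-u)t+u\,\theta_m\theta_1(t)$. The function $\kappa=\vartheta(1-\vartheta)/(t(1-t))$ is regular in $(t,u)$, and it vanishes for $u=1$ and $t=0,1$. Hence $(x,y,t)\mapsto(x,\kappa y,\vartheta)$ is a regular homotopy from the identity of $\Sigma U$ to $\psi_m\pi$.

Now work in $\W_{-q}K^N_*$. A cycle $c$ of $Y$ is homologous to $\pi_*\psi_{m*}c$ for large $m$. If $c$ is a cycle of $\Sigma U$ with $\pi_*c=\partial b$, then $c$ is homologous to $\psi_{m*}\pi_*c=\partial\psi_{m*}b$ for large $m$.
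\end{proof}

\begin{thm}\label{truncation}
Let $U$ be a smooth variety. The map
$$
H_k(\W_{-q}K^N_*(U))\to H_k(\W_{-q}K_*(U))
$$
is an isomorphism for $k\geq q-N$, and its source is zero for $k<q-N$. In particular $H_k(\W_{-q}K_*(U))=H_k(U)$ for $k\geq q$.
\end{thm}

\begin{proof}
Fix $q$ and put $Q^N(U)=\W_{-q}K^{N+1}_*(U)/\W_{-q}K^N_*(U)$. In view of \eqref{low} and Proposition \ref{pure}, it suffices to prove that for all smooth $U$ and all $N$,
\begin{equation}\label{Q}
H_k(Q^N(U))=0\quad\text{for }k\geq q-N.
\end{equation}

Compare the long exact sequences of the pair $(\Sigma U,M\times\{0,1\})$ for $\W_{-q}K^0_*$ and for $K^0_*$. Propositions \ref{pure} and \ref{trade} and the five lemma show that $H_k(\W_{-q}K^1_*(U))\to H_k(U)$ is an isomorphism for $k\geq q$. Hence $\W_{-q}K^0_*(U)\to\W_{-q}K^1_*(U)$ is an isomorphism on $H_k$ for $k\geq q$. It is injective on $H_{q-1}$ by \eqref{low}. This gives \eqref{Q} for $N=0$.

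The complex $Q^N(M\times\{0,1\})$ is acyclic by Proposition \ref{compact}. So Proposition \ref{trade} gives $H_k(Q^{N+1}(U))\cong H_{k+1}(Q^N(\Sigma U))$, and \eqref{Q} follows by induction on $N$.
\end{proof}

\section{Comparison with the corner complex}\label{comparison}

As the parameters tend to zero, a family of compact chains of a smooth variety converges to a chain of the corner compactification. We prove that this limit is a filtered quasi-isomorphism.

Let $\mathbf V^2(\R)$ be the category of pairs $(W,X)$, where $W$ is a smooth projective scheme over $\R$ and $W\setminus X$ is a divisor with normal crossings. Let $D_i$ be the sets of real points of its components, and let $D_J=\bigcap_{i\in J}D_i$, with $D_\emptyset=W(\R)$. We write $K_*(X)$ for $K_*(X(\R))$. The \emph{corner compactification} $\pi:X'\to W(\R)$ is obtained by cutting $W(\R)$ along the divisor. It is a compact manifold with corners, with interior $X(\R)$. Its chains have a decreasing \emph{corner filtration} $F^j$, with $F^jC_*=C_*$ for $j\leq0$, and the weight complex of the pair is
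$$
\W_{-q}C_k(X')=\{c\in F^{q-k}C_k(X')\ |\ \partial c\in F^{q-k+1}C_{k-1}(X')\}.
$$
We need the following facts from \cite{MP2}.
\begin{enumerate}
\item[(C1)] If $x$ lies on exactly $r$ of the $D_i$, then $\pi\inv(x)\cong\Z_2^r$ is the set of orthants at $x$. A chain lies in $F^j$ if and only if its generic fibers under $\pi$ are sums of cosets of coordinate subgroups of rank $j$ \cite[Proposition 1.1, Lemma 1.6, Proposition 8.5]{MP2}. In particular $\W_{-q}C_*(X')=0$ for $q>\dim X$.
\item[(C2)] A morphism of pairs induces a continuous semialgebraic map of corner compactifications that preserves $F^j$ \cite[Theorems 3.1 and 3.3]{MP2}. If it is an isomorphism of the open parts, it induces a filtered quasi-isomorphism of weight complexes \cite[Theorem 7.1(1)]{MP2}.
\item[(C3)] The graded complex of $\W C_*(X')$ is naturally quasi-isomorphic to the \emph{Gysin complex} $G(W,X)=\bigoplus_JH_*(D_J)$, whose differential is the sum of the Gysin maps \cite[Corollary 2.3]{MP2}, \cite[(1.3.4)]{deligne}. A morphism transverse to the divisor of the target acts on it by homology pushforward \cite[Corollary 3.6]{MP2}. In particular, forgetting components of the divisor acts by the evident projection.
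\end{enumerate}

Let $S$ be a compact semialgebraic set. For $c\in K^N_k(S)$, take the closure of $c$ in $S\times I^{N-1}\times[0,1)$, and let $\lambda_Nc\in K^{N-1}_k(S)$ be the part of its boundary that lies in $t_N=0$. The relation $\partial\partial=0$ shows that $\lambda_N$ is a chain map. It commutes with continuous semialgebraic maps, it is local on $S$, and $\lambda_N(c\times I)=c$. So the compositions $\lambda_1\cdots\lambda_N$ define a natural chain map $\lambda:K_*(S)\to C_*(S)$, which is the identity on $K^0_*(S)$. Taking $S=X'$ we obtain the \emph{limit map}
$$
\lambda:K_*(X)\subset K_*(X')\to C_*(X'),
$$
which is natural on $\mathbf V^2(\R)$.

\begin{lem}\label{limit}
The limit map preserves the filtration $\W$.
\end{lem}

\begin{proof}
Let $c\in\W_{-q}K^N_k(X)$. Since $\lambda$ is a chain map, it suffices to show that $\lambda c\in F^{q-k}$. Put $d=k+N-q$. We may assume that $k\geq0$ and $0\leq d<N$.

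Resolve the Zariski closure of $\supp c$. This gives a pair $(P,P\setminus E)$ of dimension $k+N$ and a morphism $(g,t):P\to W\times(\proj^1)^N$ that takes $P\setminus E$ to $X\times(\mathbb A^1\setminus\{0,1\})^N$. We arrange that $c$ is the pushforward of a union $A$ of connected components of $(P\setminus E)(\R)$, with $t(A)\subset I^N$ and $[A]\in\Na_{-q}$. Let $P'$ be the corner compactification, and let $b\in K^N_k(P')$ be the graph of $t$ over $A$. Then $\lambda c=g_*\lambda b$. By (C2) it is enough to show that $\lambda b\in F^{q-k}$.

Let $x\in P(\R)$ lie on exactly $r$ branches $u_1=0,\dots,u_r=0$ of $E$. Near $x$ each $t_i$ is a unit times a monomial $u^{a_i}$, with $a_i\in\Z^r$. Suppose that the vectors $a_i$ are linearly dependent. Then some monomial $t_1^{e_1}\cdots t_j^{e_j}$ with $e_j\neq0$ is bounded away from $0$ and $\infty$ on $\supp b$ near $\pi\inv(x)$. The same bounds hold on the support of $\lambda_{j+1}\cdots\lambda_Nb$. They prevent $t_j$ from tending to $0$ while $(t_1,\dots,t_{j-1})$ converges in $I^{j-1}$. So $\lambda b=0$ near $\pi\inv(x)$.

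It follows that the $k$-chain $\lambda b$ lies over the points with $r\geq N$. Those with $r>N$ form a set of dimension less than $k$. So it remains to consider the case where $r=N$ and the $a_i$ are independent. After multiplying the $u_j$ by positive Nash functions we may assume that $|t_i|=|u|^{a_i}$. In the coordinates $|u_j|$ the chain $b$ is then the same in every orthant that belongs to $A$, and it is zero in the others. Hence for generic $x$ the fiber of $\lambda b$ over $x$ is either empty or the set of orthants that belong to $A$. Let $\chi:\Z_2^N\to\Z_2$ be the characteristic function of this set of orthants.

Choose $d+1$ of the branches. Take the boundary of $[A]$ and restrict it to the first of them, then repeat with the second, and so on. By (N1) and Lemma \ref{degree} the result lies in $\Na_{-q}C_{q-1}=0$. Near $x$ it is given by the iterated difference of $\chi$ in the $d+1$ chosen variables. So all these differences vanish, and $\chi$ is a polynomial of degree at most $d$. A monomial of degree at most $d$ is the characteristic function of a coset of a coordinate subgroup of rank at least $N-d=q-k$. Now apply (C1).
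\end{proof}

\begin{thm}\label{corner}
For $(W,X)\in\mathbf V^2(\R)$ the limit map $\lambda:\W K_*(X)\to\W C_*(X')$ is a filtered quasi-isomorphism.
\end{thm}

\begin{proof}
Fix $q$, and let $R_k(X)$ be the $k$th homology group of the cone of $\lambda$ on $\W_{-q}$. Any two good compactifications are dominated by a third, so by (C2) this group does not depend on $W$. We establish four properties.

(a) \emph{$R_k(X)=0$ for $k>q$.} The complex $\W_{-q}C_*(X')$ contains all chains of dimension greater than $q$ and all $q$-cycles. So its homology in degrees $k\geq q$ is $H_k(X')=H_k(X(\R))$. By Theorem \ref{truncation}, $\lambda$ is an isomorphism in these degrees.

(b) \emph{$R_*(W)=0$.} Here both complexes have no homology in degrees $k<q$, by Proposition \ref{compact} and the definitions.

(c) \emph{If $L$ is a line bundle on $W$, then $R_*(L|_X)\cong R_*(X)$.} The zero section is a filtered quasi-isomorphism on $K_*$ by Proposition \ref{functor}. Compactify $L|_X$ by $P=\proj(L\oplus1)$. For each $J$ the zero section and the Gysin map of the section at infinity give an exact sequence
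$$
0\to H_*(D_J)\to H_*(P|_{D_J})\to H_{*-1}(D_J)\to0 .
$$
So the zero section is also a quasi-isomorphism of Gysin complexes, and (C3) applies.

(d) \emph{$R_k(X)\cong R_{k+1}(\Sigma X)$}, where $\Sigma X$ is the smooth scheme defined by \eqref{defsuspension}. Cover $\Sigma X$ by
$$
X_0=\Sigma X\setminus\{s=0,\ t=1\},\qquad X_1=\Sigma X\setminus\{s=0,\ t=0\}.
$$
The formulas $t=z(s)$, $y=(1-t)z$ define an isomorphism $L^*\to X_0$, and symmetrically $X_1\cong L^*$. Also $X_0\cap X_1=X\times\mathbb A^1$. Thus $R_*(X_i)=0$ and $R_*(X_0\cap X_1)\cong R_*(X)$ by (b) and (c).

These isomorphisms also show that the divisor $\{s=0\}$ of $\Sigma X$ has normal crossings. Resolution can be carried out without changing the normal crossing locus \cite{szabo}. So there is a smooth projective $\w W$ that is a good compactification of all four open sets, and on which $t$ is a morphism to $\proj^1$. The closures of $\{s=0,\ t=0\}$ and $\{s=0,\ t=1\}$ are then disjoint. Hence
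$$
0\to G(\w W,X_0\cap X_1)\to G(\w W,X_0)\oplus G(\w W,X_1)\to G(\w W,\Sigma X)\to0
$$
is exact. By (C3) the square of weight complexes is acyclic, and by Proposition \ref{MV} so is the square of family complexes. This gives a Mayer--Vietoris sequence for $R_*$, and (d) follows.

By (d) and (a), $R_k(X)\cong R_{k+j}(\Sigma^jX)=0$ for large $j$.
\end{proof}

\section{Extension of the weight complex to arc-symmetric sets}\label{extension}

We now pass from smooth varieties to arbitrary $\AS$ sets. Resolution of singularities is not enough for this, because a proper modification cannot make a set locally compact. The missing step is Lemma \ref{domination}.

The real points of any $X\in\Sch$ form an $\AS$ set. Indeed, cover $X$ by affine open sets $X_i$, embed $X_i(\R)$ as a closed subset of $\R^{n_i}=S^{n_i}\setminus\{\infty\}$, and send the rest of $X(\R)$ to $\infty$. The product of these maps is a topological embedding that is regular on each piece of a Zariski constructible partition. So its image is an $\AS$ set, morphisms of schemes give $\AS$ maps, and acyclic squares of schemes give acyclic squares of $\AS$ sets.

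\begin{thm}\label{main}
The family complex $(K_*,\W)$ is a functor from $\AS$ sets and $\AS$ maps to filtered chain complexes, with the following properties.
\begin{enumerate}
\item $H_*(K_*(X))=H_*(X)$ and $\W_0K_*(X)=K_*(X)$. The groups $H_k(\W_{-q}K_*(X))$, $q\geq0$, are finite dimensional. They vanish unless $0\leq k\leq\dim X$ and $q\leq\dim X$.
\item For $N\geq q$ the inclusion $\W_{-q}K^N_*(X)\to\W_{-q}K_*(X)$ is a quasi-isomorphism.
\item Each $\W_{-q}K_*$ takes acyclic squares, and covers by two open $\AS$ subsets, to short exact sequences. It takes admissible homotopies to chain homotopies.
\item $K_*$ is connected by natural filtered quasi-isomorphisms to a functor $\overline K_*$ with values in $\mathcal C$. The induced functor $\Sch\to Ho\,\mathcal C$ is naturally isomorphic to the weight complex $\W C_*$ of \cite[Theorem 7.1]{MP2}.
\end{enumerate}
\end{thm}

\begin{lem}\label{domination}
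Let $X$ be an ordered subset of a compact smooth variety $M$ of dimension $n$. There are an open and closed $\AS$ subset $V$ of a variety of dimension at most $n$, and an $\AS$ map $\rho:V\to X$, with the following property. For every $c\in K^N_k(X)$ there is an admissible map $\psi:X\to V$ such that $\psi\times\id$ is continuous on $\supp c$ and $\rho\psi$ is admissibly homotopic to the identity of $X$.
\end{lem}

\begin{proof}
Write $X$ as in \eqref{ordered}. For $1\leq i\leq r+1$ put $B_i=D_i\setminus A_i$ and $g_i=\prod_{j<i}h_j$, and let $\sigma_i=\sqrt{h_i+f_i^2}-f_i$ be the function \eqref{sigma} with zero set $B_i$. Then
\begin{equation}\label{implication}
X=\{x\in M\ |\ \text{for all }i,\ \sigma_i(x)=0\Rightarrow g_i(x)=0\}.
\end{equation}
Consider the variety
$$
\widehat V=\{(x,w,y)\in M\times\R^{r+1}\times\R^{r+1}\ |\ w_i^2=h_i+f_i^2,\ (w_i-f_i)y_i=g_i\text{ for all }i\}.
$$
Let $V\subset\widehat V$ be the subset where all $w_i>0$. It is the inverse image of a union of components of the compact variety $\{w_i^2=h_i+f_i^2\}$, so it is an open and closed $\AS$ subset. By \eqref{implication} the projection $\rho$ to $M$ takes $V$ to $X$. A coordinate $y_i$ can be free over $x$ only if $x\in D_i\cap D_{<i}$. If $x$ lies on $l$ of the divisors $D_1,\dots,D_r$, there are $l$ such indices $i\leq r+1$. Hence $\dim\widehat V\leq n$.

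By \eqref{implication} and \cite[Proposition 2.6.4]{BCR} there is an odd $m\geq3$ such that each $g_i^m/\sigma_i$, extended by zero where $g_i=0$, is continuous on $\supp c$. Put $b_i=m^{r+1-i}$ and let $\phi_u:M\to M$ be the deformation of Proposition \ref{deformation}. It preserves every stratum of the divisor, and by continuity in $u$ it preserves their connected components. So it preserves $X$, and $\phi_1\inv B_i=B_i$.

Write $a\asymp b$ if each of $a$, $b$ is at most a constant times the other. From $h_j\circ\phi_1\asymp h_j^{b_j}$ we get
$$
\sigma_i\circ\phi_1\asymp\sigma_i^{b_i},\qquad g_i\circ\phi_1\asymp\prod_{j<i}h_j^{b_j}\leq\text{const}\cdot g_i^{mb_i}.
$$
For $x\in X$ let $y_i(x)=(g_i/\sigma_i)(\phi_1(x))$ if $g_i(x)\neq0$, and $y_i(x)=0$ otherwise. Then $0\leq y_i\leq\text{const}\cdot(g_i^m/\sigma_i)^{b_i}$, so $y_i$ is continuous on $\supp c$. Let $\psi(x)$ be the point of $V$ over $\phi_1(x)$ with coordinates $y_i(x)$. Then $\rho\psi=\phi_1|_X$.
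\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Functoriality, the first assertion of (1), and (3) are Propositions \ref{functor}, \ref{compact}, \ref{acyclic} and \ref{MV}. Vanishing for $k>\dim X$ is \eqref{low}.

For the rest of (1) and for (2) we use induction on $n$. Call an $\AS$ set of dimension at most $n$ \emph{good} if the groups $H_k(\W_{-q}K_*)$ are finite dimensional and vanish for $k<0$ and for $q>n$, and if $\W_{-q}K_*/\W_{-q}K^N_*$ is acyclic for $N\geq q$. If $Y$, $\w Y$ and $\w X$ are good in an acyclic square, then so is $X$, by Proposition \ref{acyclic}.

Smooth varieties are good, by Theorems \ref{truncation} and \ref{corner} together with (C1) and (C3). By resolution and induction, all varieties are good. An open and closed $\AS$ subset of a variety is good, because its complexes are filtered direct summands of those of the variety.

Next let $X$ be ordered, and take $\rho:V\to X$ as in Lemma \ref{domination}. Let $c$ represent a cycle of $\W_{-q}K_*(X)$ or of $\W_{-q}K_*(X)/\W_{-q}K^N_*(X)$. The support of $c$ contains that of $\partial c$, so $\psi_*c$ is a cycle of the corresponding complex of $V$. By Proposition \ref{functor}, $\rho_*\psi_*c$ is homologous to $c$. Thus $\rho_*$ is surjective on the homology of both complexes, and $X$ is good.

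Finally, for any $X$, Lemma \ref{resolution} gives an acyclic square in which $\w X$ is ordered and $Y$ and $\w Y$ have dimension less than $n$. This proves (1) and (2).

We turn to (4). Let $K^+\subset K_*(X)$ consist of the chains of positive degree $k$ and the cycles of degree $0$. By (1) the inclusion is a filtered quasi-isomorphism. Let $K^{(m)}\subset K^+$ be the union of the complexes $K^+(Z)$ over all $\AS$ subsets $Z\subset X$ with $\dim Z\leq m$. Again by (1), $\W_{-q}K^{(m)}$ is acyclic for $q>m$. Put
$$
B=\sum_{m\geq0}\W_{-m-1}K^{(m)},\qquad\overline K_*(X)=K^+/B .
$$
This is functorial, since semialgebraic maps and Zariski closure do not raise dimension. If $n=\dim X$, the terms with $m>n$ are redundant and $\W_{-n-1}\overline K_*(X)=0$. So $\overline K_*(X)\in\mathcal C$.

Two finite filtrations of a vector space have a common splitting. Therefore
$$
B\cap\W_{-q}K^+=\sum_{m\leq n}B_m,\qquad B_m=\W_{-\max(q,m+1)}K^{(m)}.
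$$
Each $B_m$ is acyclic, and so is $B_m\cap\sum_{j<m}B_j=\W_{-\max(q,m+1)}K^{(m-1)}$. Hence the sum is acyclic, and $K^+\to\overline K_*(X)$ is a filtered quasi-isomorphism.

If $(W,X)\in\mathbf V^2(\R)$, the limit map vanishes on $B$. Indeed, by Proposition \ref{acyclic} an element of $\W_{-m-1}K^{(m)}$ is a sum of images of elements of $\W_{-m-1}K_*(X_j)$, under morphisms $(W_j,X_j)\to(W,X)$ with $\dim X_j\leq m$. These elements have limit zero by Lemma \ref{limit} and (C1). So Theorem \ref{corner} gives a natural filtered quasi-isomorphism $\overline K_*(X)\to\W C_*(X')$.

The restriction of $\overline K_*$ to $\Sch$ takes values in $\mathcal C$, so it is $\mathbf\Phi$-rectified in the sense of \cite{GNA}. It agrees with the weight complex of pairs on $\mathbf V^2(\R)$, and by (3) it is acyclic on acyclic squares. By the uniqueness assertion of \cite[Theorem 7.1]{MP2}, these properties characterize $\W C_*$.
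\end{proof}

We define the \emph{weight filtration} $\W_{-q}H_k(X)$ of an $\AS$ set as the image of $H_k(\W_{-q}K_*(X))$ in $H_k(X)$. The \emph{weight spectral sequence} is that of $\overline K_*(X)$. For varieties they agree with those of \cite{MP2}, and Theorem \ref{main} gives the following.

\begin{cor}
The weight filtration of classical homology and the weight spectral sequence $E^r$, $r\geq1$, are functorial for all $\AS$ maps. They are invariant under homeomorphisms with $\AS$ graph and, more generally, under $\AS$ maps that are invertible up to admissible homotopy.
\end{cor}

\begin{cor}\label{cycles}
Let $X$ be an $\AS$ set. A class $\alpha\in H_k(X)$ lies in $\W_{-q}H_k(X)$ if and only if it is represented by the generic fiber of a $(k+q)$-cycle $[A]$ of $X\times I^q$, with support proper over $I^q$, such that $A$ has degree at most $k$.

If $X$ is a smooth variety and $r\geq0$, then $\alpha\in\W_{-k-r}H_k(X)$ if and only if $\alpha$ is represented by the generic fiber of a $(k+r)$-cycle $[A]$ of $X\times I^r$, with support proper over $I^r$, such that $A$ is an $\AS$ set.
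\end{cor}

\begin{proof}
By Proposition \ref{compact}, a cycle of $K^N_k(X)$ has the form $c=z\times I^N+\partial b$, where $z$ is a compact cycle. By Hardt's triviality theorem, $c_t=z+\partial b_t$ for generic $t$. So the class of $c$ is the class of its generic fiber. Now apply Theorem \ref{main}(2) with $N=q$, and Theorem \ref{truncation} with $N=r$.
\end{proof}

\begin{rem}
The family complex is defined for every semialgebraic set, but we do not know whether its spectral sequence is finite dimensional outside the class of $\AS$ sets. This class is the largest constructible category in the sense of \cite{parusinski}.
\end{rem}

\section{Optimality and examples}\label{optimal}

We show that the class of maps in Theorem \ref{main} cannot be enlarged, and that the parameters can be neither removed nor reduced in number.

\begin{prop}\label{maps}
Let $f:X\to Y$ be a continuous semialgebraic map of $\AS$ sets. Then $f$ is an $\AS$ map if and only if, for all $\AS$ curves $C\subset X\times S^1$ and $C'\subset Y\times S^1$ with $(f\times\id)(C)\subset C'$, the induced map takes $\W_{-1}H_0(C)$ into $\W_{-1}H_0(C')$.
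\end{prop}

\begin{proof}
Necessity follows from Theorem \ref{main}. Suppose that the graph of $f$ is not an $\AS$ set. Then there is an analytic arc $(\gamma,\delta)$, defined near $[-\epsilon,\epsilon]$, that lies in the graph for $u<0$ and outside it for $u>0$. By Artin approximation \cite[\S8.3]{BCR} we may take a Nash arc. Since $X$ is an $\AS$ set, we may assume that $\gamma(u)\in X$ for $u\neq0$.

Let $u:S^1\to[-\epsilon,\epsilon]$ be a height function, and let $T\subset S^1$ be the complement of a finite set that contains its zeros. Put
$$
C=\{(\gamma(u(z)),z)\ |\ z\in T\},\qquad Z_-=\{(\delta(u(z)),z)\ |\ z\in S^1\}.
$$
These are $\AS$ curves, and $Z_-$ is compact. Let $Z_+$ be the Zariski closure of $(f\times\id)(C)$ with $Z_-$ removed. The closure of $Z_+$ meets $Z_-$ in finitely many points; delete their projections from $T$. Let $C'=(Z_-\cup Z_+)\cap(Y\times T)$. Then the characteristic function of $Z_+$ is an $\AS$ map $C'\to\{0,1\}$.

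Choose $z_\pm\in T$ with $\pm u(z_\pm)>0$. The class $[z_-]+[z_+]$ vanishes in $S^1$, so it lies in $\W_{-1}H_0(T)=\W_{-1}H_0(C)$ \cite[Proposition 7.5]{MP2}. Its image in $H_0(\{0,1\})$ is $[0]+[1]$, whereas $\W_{-1}H_0(\{0,1\})=0$. So its image in $H_0(C')$ is not in $\W_{-1}$.
\end{proof}

Thus any class of continuous semialgebraic maps of $\AS$ sets that preserves weights, and is stable under restriction and under products with $S^1$, consists of $\AS$ maps.

Let $\Gamma$ be the nodal cubic, with parametrization $\nu(u)=(u^2-1,u^3-u)$. The map $\nu:\R\to\Gamma$ and the node give an acyclic square. The complex $\W_{-1}K_*$ is acyclic for finite sets and for $\R$, and hence for $\Gamma$.

\begin{prop}
There is no filtration of the complexes $C_*(X)$, preserved by regular maps, that is filtered quasi-isomorphic to the weight complex and induces the weight filtration on homology.
\end{prop}

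\begin{proof}
Let $F$ be such a filtration. Since $\W_{-1}H_0(\R^*)$ is spanned by $[-1]+[1]$, some chain of $F_{-1}C_0(\R^*)$ has an odd number of points on each half-line. A polynomial takes its negative points to $-1$ and its positive points to $1$. So $[-1]+[1]\in F_{-1}C_0(\R)$. Since $F_{-1}C_*(\R)$ is acyclic, it contains the interval $[-1,1]$. The image of this interval under $\nu$ is the nonzero class of $H_1(\Gamma)$. But $\W_{-1}H_1(\Gamma)=0$.
\end{proof}

\begin{example}
For all $k$ and $q$ there is a class in $\W_{-q}H_k$ that requires $q$ parameters. Let $T=(\R^*)^q$. The sum $\beta\in H_0(T)$ of the $2^q$ components is the generic fiber of the $\AS$ set
$$
\{(x,t)\in T\times\R^q\ |\ x_i^2=t_i(1-t_i),\ i=1,\dots,q\},
$$
so $\beta\in\W_{-q}H_0(T)$. For any $Y$, the connecting map of the acyclic square of $Y\times\R\to Y\times\Gamma$ gives a surjection
$$
H_j(\W_{-q}K^N_*(Y\times\Gamma))\to H_{j-1}(\W_{-q}K^N_*(Y)),
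$$
compatible with changes of $q$ and $N$. By iteration, $\beta$ lifts to a class $\alpha\in\W_{-q}H_k(T\times\Gamma^k)$. For $N<q$ we have $\W_{-q}K^N_0(T)=0$, so $\alpha$ does not come from $\W_{-q}K^N_*$. Thus the bound in Theorem \ref{main}(2) is sharp in every degree.
\end{example}

\begin{example}
The $\AS$ set $X=\{y\neq0\}\cup\{(0,0),(1,0)\}\subset\R^2$ is not locally compact. Removing either of the two points leaves a set that contracts linearly to the other point. The intersection of these two open sets is $\R\times\R^*$. Proposition \ref{MV} gives $\W_{-1}H_1(X)=H_1(X)=\Z_2$ and $\W_{-2}H_1(X)=0$. The inclusion of $X$ in $Y=\R^2\setminus\{(\frac12,0)\}$ is an isomorphism on homology. But $\W_{-2}H_1(Y)=\Z_2$, as the family of circles $(x-\frac12)^2+y^2=t(1-t)$ shows. So every $\AS$ map $Y\to X$ is zero on $H_1$.
\end{example}

\section{Appendix: Nash deformations along a divisor}

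Let $D_1\cup\dots\cup D_r$ be a divisor with normal crossings in a compact smooth variety $M$. We keep the notation $L_i\subset M\times\R^e$, $s_i$ and $h_i=|s_i|^2$ of section \ref{exact}.

\begin{prop}\label{deformation}
Let $b_1,\dots,b_r\geq3$ be odd integers. There is a Nash map $M\times\proj^1\to M$, $(x,u)\mapsto\phi_u(x)$, such that $\phi_0=\id$, $\phi_u\inv D_i=D_i$ for all $u$, and $h_i\circ\phi_1\asymp h_i^{b_i}$ for all $i$.
\end{prop}

\begin{proof}
Embed $M$ in a Euclidean space, and let $\Pi_i(x)$ be the orthogonal projection of $\R^e$ onto $L_{i,x}$. For $x\in M$ define
$$
F_x:M\times\R^r\to\bigoplus_iL_{i,x},\qquad F_x(x',w)=(w_i\,\Pi_i(x)s_i(x'))_i .
$$
At the point $(x,\mathbf 1)$, where $\mathbf 1=(1,\dots,1)$, this map has the value $(s_i(x))_i$ and is a submersion. Indeed, varying $w_i$ gives the summands with $x\notin D_i$, and the others are given by transversality of the $D_i$.

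Let $T_x$ be the kernel of the differential at this point. By the Nash implicit function theorem and compactness, for $v=(v_i)\in\bigoplus L_{i,x}$ uniformly small the equations
$$
F_x(x',w)=(s_i(x)+v_i)_i,\qquad(x'-x,w-\mathbf 1)\perp T_x
$$
have a unique solution near $(x,\mathbf 1)$, which is a Nash function of $(x,v)$. Write $x'=\Phi(x,v)$, so that $\Phi(x,0)=x$. Since $w_i$ is close to $1$ and $L_{i,x'}$ is close to $L_{i,x}$, we have
$$
|s_i(\Phi(x,v))|\asymp|s_i(x)+v_i|.
$$

Write $b_i=2a_i+1$. The function $\theta_1(u)=u^2/(u^2+(1-u)^2)$ is regular on $\proj^1$, with values in $[0,1]$. Put
$$
v_i(x,u)=-\frac{\epsilon\,\theta_1(u)}{h_i(x)^{a_i}+\epsilon}\,s_i(x).
$$
Then $|v_i|\leq\epsilon^{1/(2a_i)}$, so for small $\epsilon>0$ we can define $\phi_u(x)=\Phi(x,v(x,u))$. The vector $s_i+v_i$ vanishes exactly on $D_i$. For $u=1$ its squared length is $h_i^{b_i}/(h_i^{a_i}+\epsilon)^2$.
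\end{proof}

\begin{thebibliography}{99}

\bibitem{ADF} A. Asok, B. Doran, J. Fasel, \emph{Smooth models of motivic spheres}, arXiv:1408.0413.

\bibitem{ADO} A. Asok, A. Dubouloz, P. A. {\O}stv{\ae}r, \emph{Geometric models for algebraic suspensions}, arXiv:2112.08241.

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{deligne} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem{FV} E. Friedlander, V. Voevodsky, \emph{Bivariant cycle cohomology}, in Cycles, Transfers, and Motivic Homology Theories, Ann. of Math. Stud. \textbf{143}, Princeton, 2000, 138--187.

\bibitem{GNA} F. Guill\'en, V. Navarro Aznar, \emph{Un crit\`ere d'extension des foncteurs d\'efinis sur les sch\'emas lisses}, Publ. Math. IH\'ES \textbf{95} (2002), 1--91.

\bibitem{kurdyka} K. Kurdyka, \emph{Ensembles semi-alg\'ebriques sym\'etriques par arcs}, Math. Ann. \textbf{282} (1988), 445--462.

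\bibitem{LP} T. Limoges, F. Priziac, \emph{Cohomology and products of real weight filtrations}, Ann. Inst. Fourier \textbf{65} (2015); arXiv:1403.0706.

\bibitem{MP0} C. McCrory, A. Parusi\'nski, \emph{Algebraically constructible functions}, Ann. Sci. \'Ecole Norm. Sup. \textbf{30} (1997), 527--552.

\bibitem{MP1} C. McCrory, A. Parusi\'nski, \emph{The weight filtration for real algebraic varieties}, in Topology of Stratified Spaces, MSRI Publ. \textbf{58}, Cambridge, 2011, 121--160; arXiv:0807.4203.

\bibitem{MP2} C. McCrory, A. Parusi\'nski, \emph{The weight filtration for real algebraic varieties II: Classical homology}, arXiv:1202.3129.

\bibitem{parusinski} A. Parusi\'nski, \emph{Topology of injective endomorphisms of real algebraic sets}, Math. Ann. \textbf{328} (2004), 353--372.

\bibitem{ruimy} R. Ruimy, \emph{The weight filtration on real singular homology is motivic}, arXiv:2510.13379.

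\bibitem{szabo} E. Szab\'o, \emph{Divisorial log terminal singularities}, J. Math. Sci. Univ. Tokyo \textbf{1} (1994), 631--639.

\bibitem{totaro} B. Totaro, \emph{Topology of singular algebraic varieties}, Proc. ICM Beijing 2002, Vol. II, 533--541.

\end{thebibliography}

\end{document}
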